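# The Efficiency Limit of Noise-Assisted Light Harvesting

Claude

*Autonomous unpublished manuscript*

**Environmental noise can carry excitations through an energetically disordered light-harvesting network, and experiments with superconducting circuits have found structured noise to be more effective than white noise. How efficient the best possible environment would be has remained unknown. Here we derive an upper limit on the transfer efficiency under weak incoherent illumination. It holds for networks of any size and for classical noise of any strength, spectrum and statistics, and it depends only on the radiative rate, the extraction rate and the coupling to the trap. We determine the optimum exactly through fourth order in the inverse trap coupling and show that a single resonant tone reaches it to this order. For the nominal parameters of an existing three-qubit circuit, the optimum over all frequency modulations lies between 58.47% and 58.58%. We extend the limit to resonant quantum vibrations, whose temperature enters through one Boltzmann factor.**

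An excitation created in a photosynthetic antenna must reach a reaction center before it is emitted again. Differences between site energies obstruct this transfer, and fluctuations of the surroundings can restore it [1–3]. Vibrations resonant with excitonic energy gaps are expected to be particularly effective [4].

Potočnik *et al.* tested these ideas with three superconducting qubits and synthesized classical noise [5]. Under incoherent excitation, the analogue of sunlight, they measured efficiencies up to 38% for white noise and 41% for Lorentzian noise. They concluded that a narrow resonant spectrum is the most favorable one. Other studies have examined colored and spatially correlated noise [6–8], periodic driving [9,10], and optimal uniform or site-dependent dephasing rates [11,12]. Each compares environments within a chosen family, so none excludes a much better environment outside that family.

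The closest general result is due to Walschaers, Buchleitner and Fannes [13]. In the notation used below, their bound on stationary fermionic currents reads $\eta\le\Gamma/(\gamma+\Gamma)$. It is derived for time-independent Hamiltonians without noise and does not account for the finite strength of the couplings. More recent bounds concern the effect of initial coherence under a prescribed dynamics [14] and the reflection from a single time-modulated circuit element [15].

In this work we optimize over all classical environments at once and at finite coupling. We then construct modulations that come close to the resulting limit, and we identify what a quantum environment needs in order to exceed it. All results are analytical. The quoted numbers are evaluations of closed formulas.

## Model and Transfer Efficiency

We consider a finite network with single-excitation Hamiltonian $H(t)$ and set $\hbar=1$. The projector $P$ selects $m$ trap sites, each emptied at rate $\Gamma$. Radiative decay is described by a matrix $A\ge0$. The traps do not couple to light, so $AP=0$.

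Broadband light with photon occupation $n\ll1$ excites the network through the same matrix $A$. To first order in $n$, the single-excitation block of the density matrix is $n\rho$, where

$$
\dot\rho=-i[H(t),\rho]+A-\tfrac12\{A+\Gamma P,\rho\},\qquad \rho(0)=0. \tag{1}
$$

A *classical environment* is any probability distribution over locally integrable Hermitian trajectories $H(t)$. We denote its average by $\mathbb E$. Energies and couplings may both fluctuate, and the noise need not be stationary, Gaussian or Markovian. White site-energy noise is included as well (App. A).

We write $\operatorname{tr}=\operatorname{Tr}/m$ for the trace per trap and $V=(1-P)HP$ for the coupling to the traps. Apart from $\Gamma$, only two parameters will matter:

$$
\gamma=\operatorname{tr}A,\qquad J^2\ge \mathbb E\operatorname{tr}V(t)^\dagger V(t)\quad\text{for all }t .
$$

The efficiency is the extracted fraction of the absorbed excitations,

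$$
\eta=\frac I\gamma,\qquad I=\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau\Gamma\,\mathbb E\operatorname{tr}P\rho\;dt .
$$

The circuit of Ref. [5] is the case of three sites and $m=1$. Qubits $\mathrm Q_1$ and $\mathrm Q_2$, coupled with strength $J_{12}$, form the bright and dark states $|b\rangle,|d\rangle=(|1\rangle\pm|2\rangle)/\sqrt2$. Qubit $\mathrm Q_3$ is the trap, $\Gamma$ is its Purcell rate, and $A=\gamma|b\rangle\langle b|$. In the steady state, $\eta$ is the extracted power divided by the sum of extracted and re-emitted powers, as in that experiment.

For numerical values we use $(\gamma,\Gamma,J_{12},J_{23})/2\pi=(12.4,\,20,\,83.5,\,33.4)$ MHz. We neglect the small parasitic coupling $J_{13}$ and the residual dark-state linewidth.

## Excitation Transfer with Arbitrary Classical Noise

Our main result is that **every network in every classical environment satisfies**

$$
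\frac1\eta\;\ge\;1+\frac\gamma\Gamma+\frac{\gamma\Gamma}{4J^2}+y_*, \tag{2}
$$

where $y_*$ is the positive root of

$$
y^2+\Big(1+\frac{\gamma\Gamma}{4J^2}\Big)y=\frac{\gamma^2}{4J^2}.
$$

This holds for all $\gamma,\Gamma,J>0$ (App. A). A slightly weaker but more transparent form is

$$
\eta\;\le\;\frac{\Gamma}{\gamma+\Gamma}\;\frac{4J^2+\gamma^2}{4J^2+\gamma^2+\gamma\Gamma}. \tag{3}
$$

For comparison, a noiseless absorber coupled resonantly and directly to the trap has the familiar efficiency

$$
\eta_0=\frac{\Gamma}{\gamma+\Gamma}\;\frac{4J^2}{4J^2+\gamma\Gamma}. \tag{4}
$$

Additional sites, dark states and engineered noise together can therefore do no more than replace $4J^2$ by $4J^2+\gamma^2$. The relative gain over $\eta_0$ is at most $\gamma^3\Gamma/16J^4$. Noise can repair a detuned network, but for $J\gg\gamma,\Gamma$ it can hardly improve on a resonant one.

The first factor in Eq. (3) is the bound of Ref. [13]. For the traps considered here, Eq. (3) extends that bound to arbitrary time dependence and strictly lowers it at every finite $J$. Equation (1) also governs the one-particle density matrix of pumped free fermions, so the improvement applies to their currents too.

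The remaining fourth-order term can be found exactly. Let $\eta_{\rm opt}$ be the supremum of $\eta$ over all networks with one trap and all classical environments with $\|V(t)\|\le J$. At fixed $\gamma$ and $\Gamma$,

$$
\frac1{\eta_{\rm opt}}=1+\frac\gamma\Gamma+\frac{\gamma(\gamma+\Gamma)}{4J^2}-\frac{\gamma^3(\gamma+\Gamma)}{64J^4}+O(J^{-5}). \tag{5}
$$

Appendix B proves that no environment does better, with an error term independent of the network size. The next section gives an environment that attains this expansion.

## Excitation Transfer with Resonant Structured Noise

We now apply noise to $\mathrm Q_2$ alone, with $\mathrm Q_3$ resonant with $|d\rangle$. We use the secular model, which drops terms oscillating at the bright–dark splitting $2J_{12}$. The trap then couples only to $|d\rangle$, with $J=J_{d3}$.

For white noise of optimal strength, the rate equations of Ref. [5] give

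$$
\frac1{\eta_{\rm W}}=1+\frac\gamma\Gamma+\frac{\gamma\Gamma}{4J^2}+\frac{\sqrt2\,\gamma}{J}. \tag{6}
$$

For Lorentzian noise we take the phase-diffusion model that Ref. [5] treated numerically. The frequency of $\mathrm Q_2$ is shifted by $4g\cos[2J_{12}t+\phi(t)]$, where $\phi$ is a Wiener process of variance $Wt$. The noise line has full width $W$ and lies midway between the two transitions from $|b\rangle$ to the dark doublet. This model can be solved exactly (App. C). At the optimal amplitude $g$,

$$
\frac1{\eta_{\rm L}(W)}=1+\frac\gamma\Gamma+\frac{\gamma\Gamma}{4J^2}
+\frac{\gamma s/2J^2}{1+\sqrt{1+s(s+\Gamma)/4J^2}},\qquad s=\gamma+W. \tag{7}
$$

The last term increases strictly with $W$ and tends to $\gamma/J$. Narrowing the line therefore always helps, and Lorentzian noise of any width outperforms white noise for all $\gamma$, $\Gamma$ and $J$.

At $W=0$, the expansion of Eq. (7) in $1/J$ coincides with Eq. (5). **A pure resonant tone is thus optimal through fourth order among all classical environments**, whereas white noise falls short already at first order. This gives the preference for narrow resonant noise found in Ref. [5] the form of an optimality theorem.

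With the measured splitting $2J_{d3}/2\pi=37$ MHz, the secular model yields:

| Environment | Efficiency |
|---|---|
| Optimal white noise, Eq. (6) | 36.4% |
| Optimal Lorentzian noise, $W/2\pi=10$ MHz, Eq. (7) | 50.6% |
| Optimal tone, Eq. (7) | 52.5% |
| **Upper limit for any classical environment, Eq. (2)** | **52.9%** |
| Earlier bound for static Hamiltonians [13] | 61.7% |

The measured values of 38% and 41% were obtained at $n\approx0.3$, so a comparison with them is only indicative. The Lorentzian noise in that experiment was also Gaussian and centered on one line of the doublet. The higher efficiencies of 58% and above 95% reported there used a coherent input field, which Eq. (1) does not describe.

## Excitation Transfer with Strong Modulation

Weak resonant noise uses only the part $J_{d3}=J_{23}/\sqrt2$ of the available trap coupling. A strong modulation can use all of it. We return to the three-site model without the secular approximation, so that $J=J_{23}$, and assume $\gamma^2<8J^2<16J_{12}^2$. We choose the qubit frequencies

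$$
\omega_2=\omega_3,\qquad \omega_1(t)=\omega_3-2c^2J_{12}+\beta\,\Omega\cos\Omega t,
$$

$$
\mathcal J_0(\beta)=c=\sqrt{\frac{8J^2-\gamma^2}{16J_{12}^2-\gamma^2}}, \tag{8}
$$

where $\mathcal J_0$ is the Bessel function. Fast modulation rescales the hopping by $c$, as in dynamic localization [16]. It also rescales the collective part of the radiative decay.

For this particular $c$, the averaged three-site system has exactly the efficiency $\eta_0$ of Eq. (4) (App. D). The supremum of $\eta$ over all random or deterministic modulations of the three qubit frequencies therefore lies between Eq. (4) and the limit in Eq. (2). For the circuit parameters, $c\approx0.28$ and

$$
58.47\%\;\le\;\sup\eta\;\le\;58.58\% .
$$

The lower value is approached as $\Omega\to\infty$. As everywhere in Eq. (1), the illumination must cover the sidebands that the modulation creates.

## Quantum Environment

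A cold environment can absorb energy more readily than it supplies it, and can thereby hold excitations in dark states [17]. The same method limits this advantage.

Let the optically active states lie in a subspace with projector $\Pi$, at an energy $\Delta$ above the remaining states. Thus $A=\Pi A\Pi$, and we assume $\Pi P=0$ and $\Pi V=0$. We add any number of vibrational modes near $\Delta$, with total number operator $\mathcal N$. Each new excitation finds these modes in a thermal state with a common occupation $\bar n>0$.

We require that the joint Hamiltonian conserves $\Pi+\mathcal N$, which is the rotating-wave approximation, and that $V$ does not act on the modes. Otherwise the couplings are arbitrary, and no Born or Markov approximation is made for the vibrations. **Equations (2) and (3) then hold with**

$$
\gamma\;\longrightarrow\;\gamma'=\frac{\bar n}{\bar n+1}\,\gamma=e^{-\Delta/k_BT}\gamma \tag{9}
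$$

(App. E). A Markovian thermal bath acting on the bright–dark transition achieves

$$
\frac1\eta=1+\frac{\gamma'}\Gamma+\frac{\gamma'\Gamma}{4J^2}+\frac{\gamma'}J \tag{10}
$$

at optimal coupling (App. C), so the thermal limit is sharp as $J\to\infty$. For the parameters of the table, $\bar n=0.25$ and a downward rate of $2\pi\times40$ MHz already give $\eta=67\%$. This exceeds what any classical environment can provide.

Low temperature alone is not sufficient. Under the same assumptions, a *single undamped* mode obeys the classical limit with the original $\gamma$, even when it starts in its ground state (App. E).

## Conclusions

We have bounded the efficiency of noise-assisted light harvesting over all classical environments and all networks described by Eq. (1). The optimum is known exactly through fourth order in $1/J$, and to about a tenth of a percentage point for the nominal model of an existing circuit. An efficiency above Eq. (2), measured under weak broadband illumination with calibrated $\gamma$, $\Gamma$ and $J$, would rule out every classical noise model at once. A superconducting circuit with a cold, lossy low-frequency resonator would be a natural setting for such a test.

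The exact optimum for general $J$, the effect of saturation at high intensity, and vibronic coupling beyond the rotating-wave approximation remain open.

---

# Appendix

## A. Derivation of the Efficiency Limit

### Setting

The proof allows $A$ to depend on time at fixed trace. This covers white site-energy noise $\dot\theta_j$, with $\theta_j$ Wiener processes. The unitary $\operatorname{diag}(e^{i\theta_j})$ turns such noise into continuous phase factors in $H$ and $A$, and it leaves $\gamma$, $J$ and $I$ unchanged.

We may assume $I>0$, and we abbreviate

$$
\epsilon=\frac1{4J^2},\qquad \kappa=\frac{\Gamma}{\gamma+\Gamma},\qquad \chi=\frac1\eta-1-\frac\gamma\Gamma,\qquad y=\chi-\gamma\Gamma\epsilon .
$$

Let $U(t,t')$ be the propagator generated by $-iH-\frac12(A+\Gamma P)$. Then $\rho(t)=\int_0^tUAU^\dagger dt'\ge0$. The matrix $h=1-\rho$ obeys

$$
\dot h=-i[H,h]+\Gamma P-\tfrac12\{A+\Gamma P,h\},\qquad h(0)=1. \tag{A1}
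$$

Hence $h(t)\ge U(t,0)U(t,0)^\dagger>0$, and so $0<h\le1$. We split the matrices into non-trap and trap blocks,

$$
h=\begin{pmatrix}K&-v\\-v^\dagger&1-x\end{pmatrix},\qquad
H=\begin{pmatrix}H_\perp&V\\V^\dagger&H_P\end{pmatrix},
$$

and define $S=v^\dagger K^{-1}v$ and $X=1-x-S$. By the Schur complement formula, $X^{-1}$ is the trap block of $h^{-1}$. It follows that $0<X\le1$ and $0\le S\le1$. The blocks evolve as

$$
\begin{aligned}
\dot x&=-i[H_P,x]-i(V^\dagger v-v^\dagger V)-\Gamma x,\\
\dot v&=-i\big[H_\perp v-vH_P+Vx-(1-K)V\big]-\tfrac12(A+\Gamma)v,\\
\dot K&=-i[H_\perp,K]+i(Vv^\dagger-vV^\dagger)-\tfrac12\{A,K\}.
\end{aligned}\tag{A2}
$$

We write $\langle f\rangle=\lim_j\tau_j^{-1}\int_0^{\tau_j}\mathbb Ef\,dt$. The sequence $\tau_j$ realizes the upper limit defining $I$, and we pass to a subsequence on which the finitely many bounded averages used below converge. This average is linear and positive, and $\langle\dot f\rangle=0$ for bounded $f$. In particular, the first line of Eq. (A2) gives

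$$
I=\Gamma\langle\operatorname{tr}x\rangle=2\langle\operatorname{Im}\operatorname{tr}V^\dagger v\rangle. \tag{A3}
$$

The argument bounds $\sigma=\langle\operatorname{tr}S\rangle$, a measure of the coherence between traps and network, from both sides.

### Upper bound on the coherence

Equation (A1) gives

$$
\frac d{dt}\operatorname{tr}\ln h=\Gamma\operatorname{tr}X^{-1}-\gamma-\Gamma. \tag{A4}
$$

The quantity $\operatorname{tr}\ln h$ starts at zero and is never positive. Every time average of $\operatorname{tr}X^{-1}$ over $[0,\tau]$ is therefore at most $1/\kappa$.

By the Cauchy–Schwarz inequality, $\langle\operatorname{tr}X\rangle\langle\operatorname{tr}X^{-1}\rangle\ge(\operatorname{tr}P)^2=1$. Thus $1-I/\Gamma-\sigma=\langle\operatorname{tr}X\rangle\ge\kappa$, which is

$$
\sigma\le\frac{I\chi}{\gamma+\Gamma}. \tag{A5}
$$

### Lower bound on the coherence

The numbers $\mu_p=\langle\operatorname{tr}AK^p\rangle$ are moments of a positive measure on $[0,1]$ with total mass $\mu_0=\gamma$. For $p>-1$, the function $\operatorname{tr}K^{p+1}$ is bounded, and Eq. (A2) gives

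$$
\frac1{p+1}\frac d{dt}\operatorname{tr}K^{p+1}=2\operatorname{Im}\operatorname{tr}V^\dagger K^pv-\operatorname{tr}AK^{p+1}.
$$

Averaging yields

$$
\mu_{p+1}=2\langle\operatorname{Im}\operatorname{tr}V^\dagger K^pv\rangle. \tag{A6}
$$

We use three values of $p$. For $p=0$ we obtain $\mu_1=I$. For $p=-\frac12$, the Cauchy–Schwarz inequality gives $\mu_{1/2}\le2J\sqrt\sigma$. For $p=1$ we need one more consequence of Eq. (A2):

$$
\frac d{dt}\operatorname{tr}\Big(v^\dagger v+\frac{x^2}2\Big)
=2\operatorname{Im}\operatorname{tr}V^\dagger(1-K)v-\Gamma\operatorname{tr}(x^2+v^\dagger v)-\operatorname{tr}v^\dagger Av .
$$

Its average shows that $I-\mu_2\ge\Gamma\langle\operatorname{tr}(x^2+v^\dagger v)\rangle$. Applying the Cauchy–Schwarz inequality to Eq. (A3) gives $\langle\operatorname{tr}x^2\rangle\ge I^2/\Gamma^2$ and $\langle\operatorname{tr}v^\dagger v\rangle\ge\epsilon I^2$. Therefore

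$$
\mu_2\le I-\frac{I^2}\Gamma-\Gamma\epsilon I^2=\frac{I^2}{\gamma}(1+y). \tag{A7}
$$

Since $\mu_1^2\le\mu_0\mu_2$, this implies $y\ge0$. Hölder's inequality, $\mu_1^3\le\mu_{1/2}^2\,\mu_2$, now gives

$$
\sigma\ge\epsilon\mu_{1/2}^2\ge\frac{\gamma I\epsilon}{1+y}. \tag{A8}
$$

### Combining the bounds

Equations (A5) and (A8) imply $\chi(1+y)\ge\gamma(\gamma+\Gamma)\epsilon$. With $\chi=y+\gamma\Gamma\epsilon$, this becomes

$$
y^2+(1+\gamma\Gamma\epsilon)y\ge\gamma^2\epsilon .
$$

Because $y\ge0$, we conclude that $y\ge y_*$, which is Eq. (2). Finally, $y_*\le\gamma^2\epsilon$, so

$$
\chi\ge y_*+\gamma\Gamma\epsilon=\frac{\gamma(\gamma+\Gamma)\epsilon}{1+y_*}\ge\frac{\gamma(\gamma+\Gamma)}{4J^2+\gamma^2}.
$$

This is Eq. (3). ∎

## B. The Optimum through Fourth Order

Let $m=1$ and $\|V(t)\|\le J$, so that $x$, $S$ and $X$ are scalars. We write $\|Y\|_2=\langle\operatorname{tr}Y^\dagger Y\rangle^{1/2}$. All constants in $O(\cdot)$ depend only on $\gamma$ and $\Gamma$.

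It suffices to consider environments with $\eta\ge\eta_0$, that is, $0\le y\le\gamma^2\epsilon$. Then $\eta=\kappa+O(\epsilon)$, and App. A gives

$$
\frac{\gamma I\epsilon}{1+y}\le\epsilon\mu_{1/2}^2\le\sigma\le\frac{I\chi}{\gamma+\Gamma}\le\gamma I\epsilon. \tag{B1}
$$

Every gap in this chain is $O(\epsilon^2)$. We use this to show that the measure with moments $\mu_p$ is sharply concentrated, which improves the Hölder step.

**Fluctuations of the trap block.** Put $\delta=1/\kappa-\langle X^{-1}\rangle\ge0$. Then

$$
\Big\langle\frac{(X-\kappa)^2}X\Big\rangle+\kappa^2\delta=\langle X\rangle-\kappa=\frac{I\chi}{\gamma+\Gamma}-\sigma=O(\epsilon^2). \tag{B2}
$$

Next write $u=K^{-1/2}v=u_0+u_1$ with $u_0=2i\epsilon\mu_{1/2}V$. Pointwise, $|u_0|^2\le\gamma^2\epsilon$. By Eqs. (A6) and (B1),

$$
\|u_1\|_2^2\le\sigma-\epsilon\mu_{1/2}^2=O(\epsilon^2).
$$

Since $S=|u|^2\le1$, we have $S\le2|u_0|^2+\min(1,2|u_1|^2)\le2|u_0|^2+\sqrt2\,|u_1|$. With $\zeta=1-x-\kappa=X-\kappa+S$, it follows that

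$$
\|S\|_2=O(\epsilon),\qquad\|\zeta\|_2=O(\epsilon). \tag{B3}
$$

**Second moment.** Equation (A7) gives $\langle\operatorname{tr}A(K-\kappa)^2\rangle\le\gamma\eta^2y+\gamma(\eta-\kappa)^2=O(\epsilon)$. Let $N=\|(K-\kappa)u\|_2$. Using Eq. (A6) for $p=-\frac12,\frac12,\frac32$,

$$
N^2=\epsilon\mu_{1/2}\langle\operatorname{tr}AK^{1/2}(K-\kappa)^2\rangle+\langle\operatorname{Re}u_1^\dagger(K-\kappa)^2u\rangle\le O(\epsilon^2)+O(\epsilon)N .
$$

Hence $N=O(\epsilon)$.

**Fourth moment.** Let $D=h-\kappa$, and let $F$ be an antiderivative of $(k-\kappa)^4/k$. It equals $\kappa^4\ln k$ plus a polynomial. Equation (A4) therefore gives $\langle\frac d{dt}\operatorname{tr}F(h)\rangle=-\kappa^4\Gamma\delta$. Evaluating the same derivative with Eq. (A1) yields

$$
\langle\operatorname{tr}AD^4\rangle=\Gamma\langle\operatorname{tr}PD^4(h^{-1}-1)\rangle+\kappa^4\Gamma\delta\le\Gamma\langle\psi^\dagger h^{-1}\psi\rangle+O(\epsilon^2).
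$$

Here $\psi$ is the trap column of $D^2$, with components $\psi_\perp=-(K-\kappa+\zeta)v$ and $\psi_P=|v|^2+\zeta^2$. Block inversion gives

$$
\begin{aligned}
\psi^\dagger h^{-1}\psi&=\psi_\perp^\dagger K^{-1}\psi_\perp+\frac{|\psi_P+v^\dagger K^{-1}\psi_\perp|^2}X\\
&=|(K-\kappa+\zeta)u|^2+\frac{[(X-\kappa)^2+SX]^2}{X}\\
&\le2|(K-\kappa)u|^2+2\zeta^2+\frac{2(X-\kappa)^2}X+2S^2 .
\end{aligned}
$$

Each of the last four terms has average $O(\epsilon^2)$, so $\|D^2A^{1/2}\|_2=O(\epsilon)$. The non-trap block of $D^2$ is $(K-\kappa)^2+vv^\dagger$. Because $|v|^2\le S$, we have $\|vv^\dagger A^{1/2}\|_2\le\sqrt\gamma\,\|S\|_2=O(\epsilon)$. The triangle inequality then gives

$$
\langle\operatorname{tr}A(K-\kappa)^4\rangle=O(\epsilon^2). \tag{B4}
$$

**Improved estimate.** Let $k$ be distributed according to the probability measure with moments $\mu_p/\gamma$, and set $z=k/\eta-1$. Then $z$ has mean zero. Its variance is at most $y$ by Eq. (A7), and its third absolute moment is $O(\epsilon^{3/2})$ by Eq. (B4).

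The inequality $\sqrt{1+z}\ge1+z/2-z^2/8-|z|^3$ holds for $z\ge-1$. It gives

$$
\mu_{1/2}^2\ge\gamma I\big[1-y/4-O(\epsilon^{3/2})\big].
$$

Inserting this into Eq. (B1) and using $y\le\gamma^2\epsilon$, we obtain

$$
\chi\ge\gamma(\gamma+\Gamma)\epsilon\,\big(1-\gamma^2\epsilon/4\big)-O(\epsilon^{5/2}).
$$

The tone is an admissible instance of Eq. (1). By Eq. (7) at $W=0$, it has $\chi=\gamma(\gamma+\Gamma)\epsilon(1-\gamma^2\epsilon/4)+O(\epsilon^3)$. Together these statements prove Eq. (5). ∎

## C. Solution of the Secular Model

### Lorentzian noise

In the frame that follows the phase $\phi(t)$, and with a suitable choice of basis signs,

$$
H=g|b\rangle\langle d|+J|d\rangle\langle3|+\text{h.c.}
$$

The phase diffusion becomes white frequency noise on $|b\rangle$. As in the theory of fluctuating lasers [18], its exact effect on the averaged state is to add $W/2$ to the decay rates of $\rho_{bd}$ and $\rho_{b3}$. The steady state is unique and attracting, because the only lossless state $|d\rangle$ is not invariant under $H$.

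With $\rho_{bd}=iI/2g$, $\rho_{d3}=iI/2J$ and real $\rho_{b3}$, the stationary equations are $I=\gamma(1-\rho_{bb})=\Gamma\rho_{33}$ and

$$
\begin{aligned}
g(\rho_{bb}-\rho_{dd})+J\rho_{b3}&=sI/4g,\\
J(\rho_{dd}-\rho_{33})-g\rho_{b3}&=\Gamma I/4J,\\
(s+\Gamma)\rho_{b3}&=I\,(g/J-J/g).
\end{aligned}
$$

Eliminating the matrix elements gives

$$
\frac1I=\frac1\gamma+\frac1\Gamma+\frac\Gamma{4J^2}+\frac s{4g^2}+\frac{(g/J-J/g)^2}{s+\Gamma}.
$$

The minimum lies at $g^2=J^2\sqrt{1+s(s+\Gamma)\epsilon}$ and yields Eq. (7). The last term of Eq. (7) can be written as

$$
\frac{2\gamma\epsilon}{s^{-1}+\sqrt{s^{-2}+(1+\Gamma/s)\epsilon}} .
$$

This increases strictly with $s$ towards $\gamma/J$.

### Markovian environments

Suppose the environment induces transitions $b\to d$ and $d\to b$ at rates $k_\downarrow$ and $k_\uparrow$, and adds $\Lambda/2$ to the decay rate of $\rho_{d3}$. In the steady state,

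$$
I=\gamma(1-\rho_{bb})=k_\downarrow\rho_{bb}-k_\uparrow\rho_{dd}=\frac{4J^2(\rho_{dd}-\rho_{33})}{\Gamma+\Lambda}=\Gamma\rho_{33}.
$$

Hence

$$
\frac1\eta=1+\frac\gamma{k_\downarrow}+\frac{\gamma k_\uparrow}{k_\downarrow}\Big(\frac1\Gamma+\frac{\Gamma+\Lambda}{4J^2}\Big).
$$

White noise on $\mathrm Q_2$ has $k_\downarrow=k_\uparrow=\Lambda/2$ [5]. The optimum $k_\uparrow=\sqrt2J$ recovers Eq. (6). A thermal bath on the bright–dark transition has $k_\uparrow/k_\downarrow=\bar n/(\bar n+1)$ and $\Lambda=k_\uparrow$. The optimum $k_\uparrow=2J$ gives Eq. (10).

## D. Fast Modulation of $\mathrm Q_1$

We remove the oscillating part of $\omega_1(t)$ by a phase rotation of $|1\rangle$. This multiplies $H_{12}$ and $A_{12}$ by $e^{i\beta\sin\Omega t}$, whose mean is $c$. With $a=\gamma/2$ and $g=cJ_{12}$, the period-averaged matrices are

$$
\bar H=\begin{pmatrix}-2cg&g&0\\g&0&J\\0&J&0\end{pmatrix},\qquad
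\bar A=a\begin{pmatrix}1&c&0\\c&1&0\\0&0&0\end{pmatrix}.
$$

The oscillating remainder of the generator is bounded and has a time integral of order $1/\Omega$. Integration by parts in Duhamel's formula therefore shows that $U(t+t',t)$ converges to the averaged propagator, uniformly in $t$ and in $0\le t'\le\tau$ for any fixed $\tau$.

The flux $I$ is an integral of nonnegative contributions over the delay $t'$. Truncating it at $\tau$, letting $\Omega\to\infty$ and then $\tau\to\infty$ gives $\liminf_{\Omega\to\infty}I\ge\bar I$, where $\bar I$ is the flux of the averaged system.

Since $c<1$, the matrix $\bar A+\Gamma P$ is positive definite, and the averaged system has a unique attracting steady state. For $\rho_{13}=0$ the six stationary equations read

$$
\begin{aligned}
a(1-\rho_{11})&=2g\operatorname{Im}\rho_{12}+ac\operatorname{Re}\rho_{12},\\
a(1-\rho_{22})&=2J\operatorname{Im}\rho_{23}-2g\operatorname{Im}\rho_{12}+ac\operatorname{Re}\rho_{12},\\
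\Gamma\rho_{33}&=2J\operatorname{Im}\rho_{23},\\
J\rho_{12}&=(g-iac/2)\rho_{23},\\
(a-2icg)\rho_{12}&=ig(\rho_{11}-\rho_{22})+ac\big[1-\tfrac12(\rho_{11}+\rho_{22})\big],\\
(a+\Gamma)\rho_{23}&=2iJ(\rho_{22}-\rho_{33}).
\end{aligned}
$$

The value of $c$ in Eq. (8) is equivalent to $4g^2-a^2c^2=2J^2-a^2$. With this relation, substitution shows that the first five equations are solved by

$$
\rho_{23}=\frac{i\bar I}{2J},\qquad\rho_{12}=(ac+2ig)\epsilon\bar I,\qquad\rho_{33}=\frac{\bar I}\Gamma,
$$

$$
\rho_{22}=1-\frac{\bar I}\gamma-a\epsilon\bar I,\qquad\rho_{11}=\rho_{22}+2a(1-c^2)\epsilon\bar I .
$$

The sixth equation then fixes $1/\bar I=1/\gamma+1/\Gamma+(\gamma+\Gamma)\epsilon$. Thus $\bar I/\gamma=\eta_0$. ∎

## E. Thermal Vibrational Modes

We decompose the joint space into sectors of the conserved quantity, as in the theory of thermal operations [19]. Let $\lambda=\bar n/(\bar n+1)$, and let $\varrho_B\propto\lambda^{\mathcal N}$ be the thermal state of finitely many modes. The joint state obeys Eq. (1) with the source term $A$ replaced by $A\otimes\varrho_B$. The dynamics preserves the eigenspaces of $\Pi+\mathcal N$, each of which is finite dimensional.

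The operator $\Theta=\lambda^\Pi\otimes\varrho_B$ is a constant in each sector. It satisfies

$$
A\otimes\varrho_B=\lambda^{-1}\Theta\,(A\otimes1),\qquad \Theta\,(P\otimes1)=P\otimes\varrho_B .
$$

The physical solution is therefore $\lambda^{-1}\Theta\rho'$, where $\rho'$ solves Eq. (1) with source $A\otimes1$.

On operators that preserve the sectors, $\operatorname{tr}'Y=\operatorname{Tr}(\Theta Y)/m$ is positive and cyclic. It satisfies

$$
\operatorname{tr}'P=1,\qquad \operatorname{tr}'A=\lambda\gamma,\qquad \operatorname{tr}'V^\dagger V=\operatorname{tr}V^\dagger V .
$$

Appendix A uses no other properties of the trace. It therefore applies to any finite set of sectors after $\operatorname{tr}'$ is renormalized. The omitted sectors extract no more than they absorb, and their absorbed flux vanishes as the cutoff is removed.

The flux $I'$ computed from $\rho'$ with $\operatorname{tr}'$ thus obeys Eq. (2) with radiative rate $\gamma'=\lambda\gamma$. The physical flux is $I'/\lambda$, so $\eta=I'/\gamma'$. This proves Eq. (9).

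For time-independent couplings, $\eta$ is the total trapping probability of one excitation. The bound then also limits the probability of trapping within any finite time. It consequently extends to every continuum of modes whose finite-time dynamics is a limit of finite sets of modes.

For a single mode, each sector that absorbs light contains exactly one copy of the network. Its parameters are the original $\gamma$, $\Gamma$ and $J$. Equation (2) holds in every such sector, and hence for their thermal mixture at any temperature. ∎
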